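\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{theo*}{Theorem}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\Z{\mathbb Z}
\newcommand\LL{\mathbb L}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\Bin{\operatorname{Bin}}
\newcommand\Po{\operatorname{Po}}
\newcommand\eps{\varepsilon}
\newcommand\cl[1]{\langle #1\rangle}
\newcommand\one{\mathbf 1}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Bootstrap percolation on a torus with random connections:\\
the threshold in all dimensions and the critical window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
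Let $G^d_{n,p}$ be the union of the $d$-dimensional discrete torus on $n$ vertices and the random graph $G_{n,p}$. A random set of $A_0$ vertices is active initially, and a vertex turns active once $r$ of its neighbours are active. We find the sharp threshold for $A_0$ for every $d\ge1$, every $r\ge2$ and all $n^{-1}\ll p\ll n^{-1/r}$. We also find the final size below the threshold and the probability of complete percolation above it. For $d=r=2$ the threshold is $\theta(2-\theta)/(2np^2)$, where $\theta=\min\{1,\pi^2np/(3\log n)\}$.

When the transition is driven by the random edges, as it always is on the ring, we determine the critical window as well. It has the same width and Gaussian profile as for $G_{n,p}$, and we compute the shift of its centre. This sharpens the theorems of Turova and Vallier for the ring and answers their question on higher dimensions.
\end{abstract}

{\it MSC2020 subject classifications.} 05C80, 60K35, 60C05.

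\section{Introduction}

In bootstrap percolation with threshold $r\ge2$ on a finite graph, a set $\cA_0$ of vertices is active at the start, and any vertex with at least $r$ active neighbours turns active for ever. The model goes back to Chalupa, Leath and Reich \cite{CLR}. Let $\cA^*$ be the final active set and $A^*=|\cA^*|$. On a graph with $n$ vertices one speaks of \emph{complete percolation} if $A^*=n$ and of \emph{almost percolation} if $A^*=n-o(n)$.

On a large grid, percolation starts from a rare droplet which keeps growing. This mechanism was analysed by Aizenman and Lebowitz \cite{AL}, Schonmann \cite{S}, Cerf and Cirillo \cite{CC} and Cerf and Manzo \cite{CM}. The sharp thresholds are due to Holroyd \cite{H}, Balogh, Bollob\'as and Morris \cite{BBM}, and Balogh, Bollob\'as, Duminil-Copin and Morris \cite{BBDM}; for the modified rule see \cite{H2}. On $G_{n,p}$ the outcome is decided by the typical growth of the number of active vertices. Janson, {\L}uczak, Turova and Vallier \cite{JLTV} found the threshold and the Gaussian critical window there. For recent work on critical windows in other random graphs see Rodionov \cite{Ro}.

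Turova and Vallier \cite{TV}, motivated by neuronal networks, combined the two structures. Let $n=N^d$ and $V=(\Z/N\Z)^d$. The graph $G^d_{n,p}$ has the nearest-neighbour (\emph{local}) edges of the torus $V$ and the (\emph{random}) edges of $G_{n,p}$ on $V$, double edges being merged. The set $\cA_0$ is a uniformly chosen set of $A_0$ vertices. They studied the case $d=1$, $r=2$, showed that the ring can cause percolation where $G_{n,p}$ alone does not, and posed the case $d>1$ as an open problem. Related models with two kinds of edges appear in Janson, Kozma, Ruszink\'o and Sokolov \cite{JKRS}, who treat a non-monotone rule in a mean-field approximation, and in Gravner and Sivakoff \cite{GS}.

Here we find the threshold on $G^d_{n,p}$ for all $d$ and $r$. After $t$ active vertices have used their random edges, a fraction of about $pt$ of all vertices have in effect a lower threshold. Percolation occurs if $t$ passes the bottleneck of the process on $G_{n,p}$, or if $pt$ reaches the density at which a droplet can grow on the torus. The threshold is set by whichever comes first.

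\section{Results}

\subsection{Notations}

The integers $d\ge1$ and $r\ge2$ are fixed, limits are as $n\to\infty$, and throughout
\begin{equation}\label{range}
n^{-1}\ll p\ll n^{-1/r}.
\end{equation}
We write w.h.p.\ for ``with probability tending to $1$'', and use $o_P$, $O_P$ in the usual sense. Further, $[k]=\{1,\dots,k\}$, $\log_{(k)}$ is the $k$ times iterated logarithm, and $\Phi$ is the standard normal distribution function.

As in \cite{JLTV}, let $\tilde\pi(t)=\P\{\Po(tp)\ge r\}$ and
\begin{gather*}
t_c=\Bigl(\frac{(r-1)!}{np^r}\Bigr)^{1/(r-1)},\qquad a_c=\Bigl(1-\frac1r\Bigr)t_c,\\
a_c^*=-\min_{t\le3t_c}\frac{n\tilde\pi(t)-t}{1-\tilde\pi(t)},\qquad b_c=n\frac{(np)^{r-1}}{(r-1)!}e^{-np}.
\end{gather*}
Then $t_c\to\infty$, $pt_c\to0$ and $a_c^*\sim a_c$. The concave function
\[
\psi(t)=t-\frac{n(pt)^r}{r!}=t-\frac{t^r}{rt_c^{r-1}}
\]
takes its maximum $a_c$ at $t_c$.

For $r\le d$ put $\nu=d-r+1$, $f(z)=-\log(1-e^{-z})$ and
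\[
\lambda=\int_0^\infty f(y^\nu)\,dy=\Gamma\Bigl(1+\frac1\nu\Bigr)\zeta\Bigl(1+\frac1\nu\Bigr),
\qquad x_c=\Bigl(\frac{\lambda}{\log_{(r-1)}N}\Bigr)^{\nu}.
\]
(The integral is computed from $f(z)=\sum_{k\ge1}e^{-kz}/k$.) For $r>d$ put $x_c=\infty$. In both cases let
\[
t^\circ=\min\{t_c,\,x_c/p\},\qquad a^\circ=\psi(t^\circ).
\]
Note that $t^\circ\to\infty$ and $t^\circ/2\le a^\circ\le t^\circ$.

Suppose that each vertex $v$ of the torus or of $\Z^d$ carries $M_v\ge0$ \emph{marks}. The \emph{closure} $\cl U$ of a set $U$ is obtained from the empty set by repeatedly adding any $v\in U$ for which $M_v$, plus the number of local neighbours already added, is at least $r$.

Let $\Lambda_k=\{-k,\dots,k\}^d$ and $R=\lceil\log^3n\rceil$. Give each vertex, independently, $\Bin(t,p)$ marks, and $r$ further marks with probability $a/n$. Define, for integer $t$ and real $a\in[0,n]$,
\begin{gather*}
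\rho(a,t)=\P\{0\in\cl{\Lambda_R}\},\qquad H(a)=\min_{0\le t\le3t_c}\bigl(n\rho(a,t)-t\bigr),\\
\hat a_c=\min\{a:H(a)\ge0\}.
\end{gather*}

\subsection{Results}

We use the following result on $G_{n,p}$.

\begin{theo*}[Theorem 3.1(ii) of \cite{JLTV}]
Assume \eqref{range}. If $A_0\ge(1+\delta)a_c$ for a fixed $\delta>0$, then bootstrap percolation on $G_{n,p}$ activates $n-O_P(b_c)=n-o_P(n)$ vertices.
\end{theo*}

For $d=1$, $r=2$, Theorem 2.1 of \cite{TV} shows that the threshold is still $a_c$, provided that $np\gg\log n/\log(np)$. It gives complete percolation when $2np\gg\log n+\log(np)$. Our first theorem removes the former condition, replaces the latter by an exact criterion, and covers all $d$ and $r$.

\begin{theo}\label{T1}
Let $d\ge1$, $r\ge2$, assume \eqref{range}, and fix $\delta\in(0,1)$.
\begin{enumerate}
\item If $1\le A_0\le(1-\delta)a^\circ$, then $A^*=(1+o_P(1))t_*$, where $t_*$ is the root of $\psi(t)=A_0$ in $[0,t_c]$.
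\item If $A_0\ge(1+\delta)a^\circ$, then $A^*=n-o_P(n)$. If also $r\le d$, then w.h.p.\ $A^*=n$.
\item If $r>d$ and $(1+\delta)a^\circ\le A_0=o(n)$, then $\P\{A^*=n\}=e^{-\mu}+o(1)$, where
\[
\mu=\binom dh\,n\,\P\{\Po(np)\le s\}^{2^h},
\]
with $h=\max\{2d+1-r,0\}$ and $s=\max\{r-1-2d,0\}$.
\end{enumerate}
\end{theo}

\begin{rem}
On the ring with $r=2$ we have $a^\circ=a_c$ and $\mu=ne^{-2np}$. Thus in (iii) complete percolation holds w.h.p.\ if and only if $2np-\log n\to\infty$.
\end{rem}

We turn to the critical case. On $G_{n,p}$, if $(A_0-a_c^*)/\sqrt{a_c}\to y$, the probability of almost percolation tends to $\Phi(\sqrt{r-1}\,y)$ \cite[Theorem 3.6]{JLTV}. For $d=1$, $r=2$ and $A_0\sim a_c$, Theorem 2.2 of \cite{TV} gives two one-sided results. If $p\ll n^{-3/4}$, almost percolation holds w.h.p.\ when $A_0>a_c^*$ or
\begin{equation}\label{sp}
(a_c^*-A_0)/\sqrt{a_c}=o\bigl(p^{-2}n^{-3/2}\bigr).
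\end{equation}
If $p\gg n^{-2/3}$, it fails w.h.p.\ when $(A_0-a_c^*)/\sqrt{a_c}\to-\infty$. The next theorem gives the whole window.

\begin{theo}\label{T2}
Assume \eqref{range} and $pt_c\le(1-\delta)x_c$ for a fixed $\delta\in(0,1)$; the latter is no restriction if $r>d$. Then
\begin{equation}\label{shift}
\hat a_c=a_c^*-(2d+o(1))\frac{t_c}{np}+O(1).
\end{equation}
If $A_0\sim a_c$ and $(A_0-\hat a_c)/\sqrt{a_c}\to y\in[-\infty,\infty]$, then for every $\eps\in(0,1)$
\begin{align*}
\P\{A^*\ge(1-\eps)n\}&\to\Phi(\sqrt{r-1}\,y),\\
\P\{|A^*-t_c|\le\eps t_c\}&\to1-\Phi(\sqrt{r-1}\,y).
\end{align*}
\end{theo}

So the local edges move the window and leave its width unchanged. The shift is much larger than the width exactly when $p\ll n^{-(2r-1)/(3r-2)}$.

\begin{rem}
For $d=1$, $r=2$ and all $n^{-1}\ll p\ll n^{-1/2}$, the probability of almost percolation is
\[
\Phi\Bigl(\frac{A_0-a_c^*}{\sqrt{a_c}}+\frac{2\sqrt2+o(1)}{p^2n^{3/2}}\Bigr)+o(1).
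\]
This contains the two results just quoted. It was suggested in \cite{TV} that \eqref{sp} also suffices for $n^{-3/4}\le p\le n^{-2/3}$. It does not: for $n^{-3/4}\le p\ll n^{-2/3}$ the value $A_0=\lfloor a_c^*\rfloor$ satisfies \eqref{sp}, and the probability is at most $\Phi(2\sqrt2)+o(1)$.
\end{rem}

\section{Discussion on higher dimensions}

Take $d=r=2$, the case discussed in \cite[Section 3]{TV}. Then $x_c=\pi^2/(3\log n)$ and
\[
a^\circ=\theta(2-\theta)\,a_c,\qquad\theta=\min\Bigl\{1,\frac{\pi^2np}{3\log n}\Bigr\}.
\]
The lattice therefore changes the threshold to first order precisely when $np/\log n$ stays below $3/\pi^2$. For $1\ll np\ll\log n$ we get $a^\circ\sim\pi^2/(3p\log n)$. This is of smaller order than both the threshold $a_c$ of the random graph and the threshold $\Theta(n/\log n)$ of the lattice. It was argued in \cite{TV} that two subcritical systems can percolate together; we see that both may be subcritical by an unbounded factor.

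The constant $\lambda$ differs from the one in \cite{BBDM} because the droplet grows through vertices with one mark. These far outnumber the active vertices, but they help only when the droplet touches them. For $r=d$ we get $\lambda=\pi^2/6$, as for the modified rule \cite{H2}.

We do not determine the width of the transition when $r\le d$ and $pt_c\ge(1-o(1))x_c$, and we do not treat bounded $np$.

\section{Proofs}

\subsection{Useful reformulation}

We use the exploration of Scalia-Tomba \cite{ST} and \cite{JLTV}. In \cite{TV} it alternates with phases of local expansion. We perform the full expansion after every single step, so that the active set is a function of independent marks.

Let $\xi_{iv}$, $i\ge1$, $v\in V$, be independent Bernoulli variables with mean $p$, and put
\[
M_v(t)=r\one\{v\in\cA_0\}+\sum_{i\le t}\xi_{iv}.
\]
Let $\cl U_t$ be the closure with these marks, and
\begin{gather*}
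\cA(t)=\cl V_t,\qquad A(t)=|\cA(t)|,\qquad S(t)=\#\{v:M_v(t)\ge r\}\le A(t),\\
T=\min\{t\ge0:A(t)\le t\}.
\end{gather*}
For $t=1,\dots,T$ \emph{use} the first vertex $v_t$ of $\cA(t-1)\setminus\{v_1,\dots,v_{t-1}\}$ in some fixed order: join it by a random edge to each $v\notin\{v_1,\dots,v_t\}$ with $\xi_{tv}=1$. Sample all remaining pairs independently. Each pair is examined once, so this constructs $G_{n,p}$. Moreover, given the first $t\le T$ steps, the random edges between unused vertices form a copy of $G_{n-t,p}$.

\begin{lem}\label{Lexp}
Always $A^*\le T$. If $pt\to0$, then w.h.p.\ $\cA(\min\{t,T\})\subseteq\cA^*$. On this event $A^*=T$ if $T\le t$, and $A^*>t$ if $T>t$.
\end{lem}

\begin{proof}
We have $\cA(T)=\{v_1,\dots,v_T\}\supseteq\cA_0$. The marks of a vertex outside this set count its random edges to the set. Such a vertex thus has fewer than $r$ neighbours in $\cA(T)$, and $\cA^*\subseteq\cA(T)$.

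With probability at least $1-2dpt$, no random edge found in the first $\min\{t,T\}$ steps doubles a local edge. In that case the marks and the local edges which add a new vertex to $\cA(i)$ come from distinct neighbours. Induction gives $\cA(i)\subseteq\cA^*$ for $i\le\min\{t,T\}$.
\end{proof}

In the \emph{Bernoulli model} with parameter $a$, each vertex belongs to $\cA_0$ independently with probability $a/n$. If $t\to\infty$, $pt\to0$ and $a=O(t)$, then $a/n=o(pt)$. Hence the marks $M_v=M_v(t)$ are i.i.d.\ and satisfy, with $x\sim pt$ and a constant $c>0$,
\begin{equation}\label{M}
\begin{gathered}
\P\{M_v=0\}=e^{-x},\qquad 0<x\to0,\\
\P\{M_v\ge2\}=o(x),\qquad u:=\P\{M_v\ge r\}\ge cx^r.
\end{gathered}
\end{equation}
In the next two subsections we consider any i.i.d.\ marks satisfying \eqref{M}, and $n$ is large. For $r\le d$ we write $\ell=x^{-1/\nu}$ and $D=\nu+1$.

\subsection{Expansion above the critical density}

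The argument here adapts the growth and renormalisation schemes of \cite{AL,S,H2}.

\begin{prop}\label{Pup}
If $r\le d$ and $x\ge(1+\delta)x_c$ for a fixed $\delta>0$, then w.h.p.\ $\cl V=V$.
\end{prop}

\begin{proof}
For $1\le s\le r$ put $d_s=\nu+s-1$, so that $d_s\ge s$ and $d_r=d$. Call a box \emph{$s$-filled} if it equals its closure when the threshold is $s$. A \emph{near-cube} of side $m$ is a box whose sides all equal $m$ or $m+1$. Let $F_s(m)$ be the least probability that a $d_s$-dimensional near-cube of side $m$ is $s$-filled. We construct integers $L_s\ge1/x$ such that
\begin{equation}\label{fill}
F_s(m)\ge L_s^{-d}\quad(m\ge1),\qquad F_s(m)\ge1-e^{-m/L_s}\quad(m\ge L_s).
\end{equation}
Since $F_1(m)\ge1-e^{-xm^\nu}$, we may take $L_1=\lceil2/x\rceil$.

Let $s\ge2$ and $L=L_{s-1}$. A near-cube can be built from one vertex by adding disjoint layers which are $d_{s-1}$-dimensional near-cubes, at most $d_s$ of each side. An $(s-1)$-filled layer becomes active when the face next to it is active. Hence $F_s(m)\ge\phi$ for all $m$, where
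\[
\phi=u\prod_{i\ge1}F_{s-1}(i)^{d_s}.
\]
By \eqref{fill} for $s-1$ we have $\log(1/\phi)=O(L\log L)$. For $s=2$, more precisely,
\begin{equation}\label{phi2}
\log(1/\phi)\le\log(1/u)+D\sum_{i\ge1}f(xi^\nu)\le D\lambda\ell+O(\log\ell).
\end{equation}
Put $L_s=L^3\lceil(L/\phi)^{1/d_s}\rceil$. The first bound in \eqref{fill} follows, and
\begin{equation}\label{Ls}
\log L_s=O(L_{s-1}\log L_{s-1}).
\end{equation}

Tile $[L_s]^{d_s}$ by cubes of side $L^3$. There are at least $L/\phi$ tiles, so w.h.p.\ one is $s$-filled. With probability at least $1-dL_s^de^{-L^2}\to1$, every layer of every tile, in every direction, is $(s-1)$-filled. Then an active tile activates the adjacent ones. So $[L_s]^{d_s}$ fails to be $s$-filled with probability $\gamma=o(1)$.

Now take a near-cube of side $m\ge L_s$, and let $h=\lceil m/L_s\rceil$. Cut each side into intervals of length $L_s$, the last possibly shorter. This divides the box into cells. Extend each cell to a cube of side $L_s$ inside the box, and call the cell bad if this cube is not $s$-filled.

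Any connected component $U$ of finally inactive vertices joins two opposite faces of the box. Otherwise, after reflections, $U$ misses all the lower faces, and its vertex with the least coordinate sum has $d_s\ge s$ active neighbours. All cells meeting $U$ are bad, so if $U$ exists there is a self-avoiding path of $h$ bad cells. At least $h/2^d$ of them have indices of the same parities, and hence disjoint cubes. Therefore
\[
1-F_s(m)\le(h+1)^d(2d)^h\gamma^{h/2^d}\le e^{-h},
\]
which completes \eqref{fill}.

By \eqref{phi2}, $\log L_2\le(\lambda+o(1))\ell$, and then \eqref{Ls} gives $\log_{(r-1)}L_r\le(\lambda+o(1))\ell$. Our assumption says that $\log_{(r-1)}N\ge(1+\delta)^{1/\nu}\lambda\ell$. Thus $N/L_r\to\infty$ and $F_r(N)\to1$.
\end{proof}

\subsection{Expansion below the critical density}

Following \cite{BBM,BBDM}, we consider the graphs $\LL_j=\Z^{d-j}\times[k]^j$, where $k\ge2$ is a constant. Thus $\LL_0=\Z^d$; the values $1\le j\le r-2$ are needed only for $r\le d$. In forming closures on $\LL_j$, the threshold of a vertex is $r$ minus the number of its last $j$ coordinates which equal $1$ or $k$. It is always at least $2$.

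A \emph{droplet} is a finite non-empty connected set $\cC$ with $\cl\cC=\cC$. We list its vertices in an order of activation. The components of any closure are droplets. The \emph{box} of $\cC$ is the smallest box $Q\subset\Z^{d-j}$ with $\cC\subseteq Q\times[k]^j$. The \emph{diameter} of $\cC$, and of $Q$, is the number of vertices along the longest side of $Q$. On the torus the diameter is the least side of a cube containing $\cC$.

A box is \emph{spanned} if it is the box of a droplet. Let $I(Q)$ be the probability of this, and let $J_j(m)$ be the sum of $I(Q)$ over the at most $m^{2d}$ boxes of diameter $m$ containing the origin. Write $J=J_0$.

Deleting the last vertex of a droplet leaves at most $2d$ components. These are disjoint droplets adjacent to the deleted vertex, and we call them the \emph{pieces}. If the droplet has diameter greater than $2m$, some piece has diameter at least $m$. This gives the property of Aizenman and Lebowitz \cite{AL}:
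\begin{equation}\label{AL}
\text{a droplet of diameter $\ge m$ contains one with diameter in $[m,2m]$.}
\end{equation}
In two consecutive slices of its box, the first vertex of a droplet has at most one earlier neighbour, and so has a mark. Hence
\begin{equation}\label{gap}
J_j(m)\le m^{2d}\bigl(1-\exp(-2xk^jm^{d-j-1})\bigr)^{\lfloor m/2\rfloor}.
\end{equation}
Every droplet contains a mark, so $J_j(m)\to0$ for each fixed $m\ge1$.

We shall use the van den Berg--Kesten--Reimer (BKR) inequality \cite{Re}: on a finite product space, the probability that several events are witnessed by disjoint sets of coordinates is at most the product of their probabilities.

\subsubsection{The probability of a critical droplet}

The next lemma uses Holroyd's variational method \cite{H}, with his hierarchies replaced by an induction. The idea of cutting into blocks of bounded width and examining their edges comes from \cite{BBDM}.

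\begin{lem}\label{Ldrop}
Let $r\le d$, $j=r-2$ and $\eps>0$. There are constants $B$ and $k$ such that every box $Q\subset\Z^{D}$ with diameter between $\lfloor B\ell\rfloor$ and $2B\ell$ satisfies, on $\LL_j$,
\[
I(Q)\le\exp\bigl(-D(\lambda-\eps)\ell\bigr).
\]
\end{lem}

\begin{proof}
Replace the convex function $f$ near $0$ by a tangent line, and multiply by a constant slightly less than $1$. In this way we obtain a positive, decreasing, convex $C^1$ function $g$ with $G=g(0)<\infty$, and constants $B,\eta>0$, such that
\[
\int_0^{B/D}g(y^\nu)\,dy>\lambda-\eps,\qquad f\ge g+2\eta\ \text{ on }(0,(2B)^\nu].
\]
Choose an integer $w\ge3$ with $2^j(w+2j)e^{G+2\eta}\le e^{w\eta}$, and put $k=2w$. All boxes below have diameter at most $2B\ell$, and the error terms are uniform over them.

\medskip\noindent\emph{Step 1: the cost of growth.}
For a vector $q$ of $D$ positive integers let $\|q\|=\sum_iq_i$ and $z_i(q)=x\prod_{l\ne i}q_l$. Give the step from $q$ to $q+e_i$ the cost $g(z_i(q))$. Let $W(q)$ be the least cost of a path of such steps from $\one=(1,\dots,1)$ to $q$. With inequalities between vectors read coordinatewise, we claim that
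\begin{align}
W(q)&\le W(q')+\sum_i(q_i-q_i')\,g(z_i(q'))&&\text{if }q'\le q,\label{W1}\\
W(q)&\le W(q')+W(q'')+DG&&\text{if }q',q''\le q\le q'+q'',\label{W2}\\
W(q)&\ge D\ell\int_0^{\|q\|/(D\ell)}g(y^\nu)\,dy-(D+1)G.\label{W3}
\end{align}
The first holds because $g$ decreases. For the second, go optimally to $q'$ and then follow $\min\{q'+b-\one,q\}$, where $b$ runs along an optimal path to $q''$. This vector is at least $b$, so each step costs no more than the corresponding step of $b$. At most $D$ further steps reach $q$.

For the third, let $\alpha_h$ be the increase of the product of the coordinates at step $h$ of a path. That step costs $g(x\alpha_h)$. Put $\beta_h=(1+h/D)^D-(1+(h-1)/D)^D$. By the inequality of arithmetic and geometric means, the partial sums of $\beta_h-\alpha_h$ are non-negative. The numbers $|g'(x\beta_h)|$ are non-increasing in $h$. Convexity and summation by parts give
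\[
\sum_hg(x\alpha_h)-\sum_hg(x\beta_h)\ge x\sum_h|g'(x\beta_h)|(\beta_h-\alpha_h)\ge0.
\]
There are $\|q\|-D$ steps and $x\beta_h\le((D+h)/(D\ell))^\nu$, so \eqref{W3} follows.

\medskip\noindent\emph{Step 2: crossing a block.}
Let $Q'\subseteq Q$ have side vectors $q'$ and $q$. Put $\Delta_i=q_i-q_i'$ and $\Delta=\sum_i\Delta_i$. The slices of $Q\times[k]^j$ orthogonal to $e_i$ which miss $Q'\times[k]^j$ form at most two runs. In them fix at least $\Delta_i/w-2$ disjoint \emph{blocks} of $w$ consecutive slices. Do this for each $i\le D$.

The \emph{core} of a block in direction $i$ consists of its vertices whose coordinates $l\le D$, $l\ne i$, are within the range of $Q'$. Different blocks have disjoint cores. A vertex of a block is \emph{exceptional} if it has at least two marks, or has a mark and lies outside the core.

Project a block onto $\Pi=[w]\times[k]^j$, keeping coordinate $i$ and the last $j$ coordinates. Call a point of $\Pi$ \emph{marked} if some core vertex above it has a mark. Call the block \emph{open} if one of the following holds:
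\begin{itemize}
\item one of the $2^j$ edges of the box $\Pi$ in the first direction has at most one unmarked point;
\item on an edge of $\Pi$ in another direction, the first $w$ points from one end are all marked.
\end{itemize}

\emph{Claim. If $Q$ is spanned, then every block is open or contains an exceptional vertex.}

Suppose that some block is neither, and let $\cC$ be a droplet with box $Q$. For each corner $b$ of $\Pi$, let $Z_b$ be the box at $b$ whose sides are the maximal runs of marked points starting from $b$ along the edges of $\Pi$. It is empty if $b$ is unmarked. As the block is not open, these boxes are at mutual distance at least $3$, and each side of $Z_b$ is shorter by at least $2$ than the parallel side of $\Pi$. Let $Z$ be their union.

The droplet contains a path across the block, whose projection cannot stay in $Z$. Let $v$ be the first vertex of $\cC$, in the order of activation, which lies in the block and projects to a point $y\notin Z$. No earlier vertex of the block projects to $y$. Each face of $\Pi$ containing $y$ either lowers the threshold of $v$ by one or gives $v$ one neighbour outside the block. Hence
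\[
M_v+\#\{\text{neighbours of $y$ in }Z\}+\#\{\text{faces of $\Pi$ containing }y\}\ge r=j+2.
\]
The first two terms are at most $1$ each, and the third is at most $j+1$. If $y$ has no neighbour in $Z$, it must be a marked corner; but then $y\in Z$. So $y$ has a neighbour in some $Z_b$. Then $y\ne b$, and every face containing $y$ contains $b$. It follows that $y$ lies on exactly $j$ faces and is marked. Thus $y$ is a marked point on an edge at $b$, immediately after the maximal marked run. This contradiction proves the claim.

\medskip\noindent\emph{Step 3: a small increment.}
Let $\cD(Q',Q)$ be the event that every block is open or contains an exceptional vertex. It does not depend on the marks in $Q'\times[k]^j$.

Condition on the set $X$ of exceptional vertices. The marks remain independent, and a non-exceptional vertex has a mark with probability at most $1-e^{-x}$. Write $z_i=z_i(q')$. In a block in direction $i$ which avoids $X$, each point of $\Pi$ is marked with probability at most $1-e^{-z_i}=e^{-f(z_i)}$. So the blocks avoiding $X$ are open independently, with probabilities at most
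\[
2^j(w+2j)e^{-(w-1)f(z_i)}\le e^{-w(g(z_i)+\eta)}.
\]
At most $D|X|$ blocks meet $X$. With $\kappa=Dw(G+\eta)$ we obtain
\[
\P\{\cD(Q',Q)\}\le\E e^{\kappa(|X|+2)}\,\exp\Bigl(-\sum_i\Delta_i\bigl(g(z_i)+\eta\bigr)\Bigr).
\]
Since $|X|$ is a sum of independent indicators, $\E e^{\kappa|X|}\le\exp(e^\kappa\E|X|)$. By \eqref{M} and $x=\ell^{1-D}$,
\[
\E|X|\le o(x)\,\ell^D+xk^j\Delta^2(2B\ell)^{D-2}=o(\ell)+O(\Delta^2/\ell).
\]
Hence there is a constant $\tau>0$ such that $e^\kappa\E|X|\le\eta\Delta+o(\ell)$ whenever $\Delta\le\tau\ell$. In that case \eqref{W1} gives
\begin{equation}\label{PD}
\P\{\cD(Q',Q)\}\le\exp\bigl(W(q')-W(q)+o(\ell)\bigr).
\end{equation}

\noindent\emph{Step 4: induction.}
We show for each fixed $i\ge0$ that
\begin{equation}\label{IW}
I(Q)\le\exp(-W(q)+o(\ell))\qquad\text{if }\|q\|\le i\tau\ell.
\end{equation}
For $i=0$ there are no such boxes. Let $i\ge1$ and let $\cC$ be a droplet with box $Q$. Take a minimal droplet $\cC'\subseteq\cC$ whose box $Q'$ has $\|q'\|>\|q\|-\tau\ell$. Let $Q^1,\dots,Q^h$, $0\le h\le2d$, be the boxes of its pieces. Their side vectors satisfy
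\[
\|q^l\|\le(i-1)\tau\ell,\qquad q^l\le q'\le\one+q^1+\dots+q^h.
\]
Applying \eqref{W2} successively to the vectors $\min\{\one+q^1+\dots+q^l,q'\}$, we get $W(q')\le\sum_lW(q^l)+hDG$.

The boxes $Q^l$ are spanned by disjoint subsets of $Q'\times[k]^j$, and $\cD(Q',Q)$ holds by the claim. By independence and the BKR inequality,
\[
I(Q)\le\sum\P\{\cD(Q',Q)\}\prod_{l=1}^hI(Q^l),
\]
where the sum is over the $\ell^{O(1)}$ possible choices of $Q',Q^1,\dots,Q^h$. By \eqref{PD} and the induction hypothesis each term is at most $\exp(-W(q)+o(\ell))$. This proves \eqref{IW}.

The boxes in the lemma have $B\ell\le\|q\|\le2DB\ell$, so \eqref{IW} and \eqref{W3} finish the proof.
\end{proof}

\subsubsection{From $\LL_{r-2}$ to the torus}

Call a pair of sequences $K,L\to\infty$, with $K$ an integer, \emph{good for $\LL_j$} if for some constant $C$
\begin{equation}\label{good}
J_j(m)\le Ce^{-\sqrt m}\quad(m\le2K),\qquad L^{d-j}(\log L)\sum_{m=K}^{2K}J_j(m)\to0.
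\end{equation}
The next lemma is a version of the slicing argument of Cerf and Cirillo \cite{CC}.

\begin{lem}\label{LCC}
If $j\ge1$ and $(K,L)$ is good for $\LL_j$, then $(\lfloor L/2\rfloor,\exp(L/\log^2L))$ is good for $\LL_{j-1}$.
\end{lem}

\begin{proof}
Let $Q\subset\Z^{d-j+1}$ have diameter $m\in[2,L]$, and put $h=\lceil\log m\rceil$. Along a longest side, cut from $Q\times[k]^{j-1}$ a total of $\lfloor m/(kh)\rfloor$ disjoint stacks, each consisting of $h$ consecutive slabs of thickness $k$. Regard each slab as a subset of $\LL_j$ and take its closure there.

The lowered thresholds make up for all neighbours outside a slab. Hence a droplet of $\LL_{j-1}$ with box $Q$ meets each slab within this closure. If $Q$ is spanned, every stack is therefore crossed by a path in the union of the closures of its slabs. These crossing events are independent.

The probability that some slab of a given stack contains a droplet of diameter at least $K$ is at most $hm^{d-j}\sum_{i=K}^{2K}J_j(i)=o(1)$, by \eqref{AL} and \eqref{good}. If there is none, a crossing yields a chain of $h$ distinct components of the closures, each of diameter less than $K$ and adjacent to the previous one. Consecutive components lie in neighbouring slabs, and their boxes intersect. They are disjoint droplets, so by the BKR inequality such a chain, starting in the first slab, exists with probability at most
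\[
m^d\chi^h\le(e^d\chi)^h,\qquad\text{where }\chi=2\sum_{i<K}i^dJ_j(i).
\]
By \eqref{good} and dominated convergence, $\chi\to0$. So each stack is crossed with probability at most $1/2$, uniformly in $m$, and
\[
J_{j-1}(m)\le m^{2d}\,2^{-\lfloor m/(k\lceil\log m\rceil)\rfloor}\qquad(2\le m\le L).
\]
This implies both conditions \eqref{good} for the new pair.
\end{proof}

\begin{prop}\label{Pdown}
Suppose that $r>d$, or that $x\le(1-\delta)x_c$ for a fixed $\delta>0$. Then w.h.p.\ all droplets in the torus have diameter less than $R$. Moreover, for every fixed $b>0$ there is a constant $m_0$ such that
\begin{equation}\label{sums}
\sum_{m=m_0}^{2R+1}m^b\sqrt{J(m)}=O(x^b),\qquad
\sum_{m=2}^{2R+1}m^b\sqrt{J(m)}=O(\sqrt{ux}).
\end{equation}
\end{prop}

\begin{proof}
We prove the first assertion together with the bound
\begin{equation}\label{str}
J(m)\le C\exp(-m^{1/4})\qquad(m\le2R+1).
\end{equation}

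Let $r>d$. A droplet with $h$ vertices contains at most $dh$ edges, and each of its vertices without marks has at least $d+1$ earlier neighbours. So at least $h/(d+1)$ of its vertices have marks. A given vertex lies in at most $(2de)^h$ connected sets of size $h$. Thus for all $m$
\[
J(m)\le m^{3d}\sum_{h\ge m}\bigl(4de\,x^{1/(d+1)}\bigr)^h\le Ce^{-\sqrt m}.
\]
This gives \eqref{str}. By \eqref{AL}, the torus contains a droplet of diameter at least $R$ with probability at most $n\sum_{m=R}^{2R}J(m)=o(1)$.

Let $r\le d$, and take a small $\eps>0$. By \eqref{gap} and Lemma \ref{Ldrop}, the pair $(\lfloor B\ell\rfloor,e^{(\lambda-2\eps)\ell})$ is good for $\LL_{r-2}$. Applying Lemma \ref{LCC} $r-2$ times, we get a pair $(K,L)$ good for $\Z^d$ with $\log_{(r-1)}L\sim(\lambda-2\eps)\ell$. Since $\log_{(r-1)}N\le(1-\delta)^{1/\nu}\lambda\ell$, we have $L\ge N$ if $\eps$ is small enough.

If $K>R$, the first part of \eqref{good} lets us conclude as for $r>d$. If $K\le R$, the second part gives $\sum_{m=K}^{2K}J(m)=o(1/n)$. By \eqref{AL}, w.h.p.\ the torus has no droplet of diameter at least $K$. Also by \eqref{AL}, $J(m)\le m^{3d}/n\le\exp(-m^{1/4})$ for $2K<m\le2R+1$. So \eqref{str} holds in all cases.

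For $m\le x^{-1/(2d)}$, \eqref{gap} gives $J(m)\le m^{2d}(2\sqrt x)^{\lfloor m/2\rfloor}$. Using \eqref{str} for larger $m$, we get the first bound in \eqref{sums}. In a droplet in $\Z^d$, the first vertex has at least $r$ marks and the second has at least one. Hence $J(m)=O(ux)$ for each fixed $m\ge2$. The second bound now follows from the first with a large $b$, because $u\ge cx^r$.
\end{proof}

\subsection{The number of vertices activated by random edges}

\begin{lem}\label{Lmax}
Let $Y_1,\dots,Y_m$ be the indicator functions of i.i.d.\ random intervals of integers, each non-empty with probability $\alpha$. Then, for an absolute constant $C$,
\[
\E\sup_t\Bigl|\sum_i\bigl(Y_i(t)-\E Y_i(t)\bigr)\Bigr|\le C\sqrt{m\alpha}.
\]
\end{lem}

\begin{proof}
Condition on which intervals are non-empty, and let $m'$ be their number. Then $\sum_iY_i$ is $m'$ times a difference of two empirical distribution functions. By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{DKW}, its expected uniform distance from its conditional mean is $O(\sqrt{m'})$. The conditional mean differs from the mean by at most $|m'-m\alpha|$. Now use that $m'$ is $\Bin(m,\alpha)$.
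\end{proof}

Let $t_1\to\infty$, $t_1=O(t_c)$ and $a=O(t_1)$. Both in the Bernoulli model and in the model with $A_0=a$ we have $\E S(t)=a+(n-a)\pi(t)$, where
\[
\pi(t)=\P\{\Bin(t,p)\ge r\}=\binom trp^r(1+O(pt)).
\]
Put $\bar S=S-\E S$. Apply Lemma \ref{Lmax}, conditionally on $\cA_0$ if its size is fixed. Uniformly in $t\le t_1$ we get
\begin{equation}\label{S}
\E S(t)-t=a-\psi(t)+o(t_1),\qquad\max_{t\le t_1}|\bar S(t)|=O_P(\sqrt{t_1}).
\end{equation}

\begin{lem}\label{Ldich}
If $A_0\sim a_c$ and $\eps\in(0,1)$, then w.h.p.\ either $|A^*-t_c|\le\eps t_c$ or $A^*\ge(1-\eps)n$.
\end{lem}

\begin{proof}
Let $t_1=\lfloor3t_c\rfloor$. By \eqref{S}, w.h.p.\ $S(t)>t$ for all $t\le t_1$ with $|t-t_c|>\eps t_c$. So if $T\le t_1$, Lemma \ref{Lexp} gives the first alternative.

Since $\psi(3t_c)\le-3t_c/2$, w.h.p.\ also $S(t_1)-t_1\ge2a_c$. So if $T>t_1$, then w.h.p.\ at least $2a_c$ vertices of $\cA(t_1)\subseteq\cA^*$ are unused at time $t_1$. The quoted theorem of \cite{JLTV}, applied to the copy of $G_{n-t_1,p}$ on the unused vertices, gives the second alternative.
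\end{proof}

\subsection{Critical case: proof of Theorem \ref{T2}}

Put $t_1=\lfloor(1+\delta)t_c\rfloor$, so that $pt_1\le(1-\delta^2)x_c$. Until the last step we work in the Bernoulli model with $a_c/2\le a\le2a_c$. The symbols $x$, $u$, $J$ refer to $a=2a_c$ and $t=t_1$, where Proposition \ref{Pdown} applies. By monotonicity its conclusions hold for smaller $a$ and $t$ as well. Both $nu$ and $nx^r$ are of order $t_c$, and $x^{r-1}$ is of order $1/(np)$.

\medskip\noindent\emph{Step 1: the mean.}
Let $t\le t_1$. Then $\P\{M_v(t)\ge i\}=O(x^i)$ for $i\le r$. There are at most two edges among the first three vertices of a droplet, so on these vertices the sum of $\min\{M_v,r\}$ is at least $3r-2\ge2r$. Use this for diameters below $m_0$, and \eqref{sums} for the others. It follows that the component of $0$ in $\cl{\Lambda_R}_t$ has three or more vertices with probability $O(x^{2r})$.

Apart from this event, $0\in\cl{\Lambda_R}_t$ exactly when $M_0(t)\ge r$, or $M_0(t)=r-1$ and a neighbour has at least $r$ marks. Thus
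\begin{equation}\label{rho}
n\rho(a,t)=\E S(t)\,\bigl(1+2d\,\P\{M_0(t)=r-1\}\bigr)+o\bigl(t_c/(np)\bigr).
\end{equation}

Call $v$ pivotal if changing whether $v\in\cA_0$ changes whether $0\in\cl{\Lambda_R}_t$. By Russo's formula, $\partial(n\rho)/\partial a$ is the expected number of pivotal vertices. The origin is pivotal with probability at least $1-\rho=1-o(1)$. If $v\ne0$ is pivotal and lies in $\cA_0$, then $0$ and $v$ are in the same component of $\cl{\Lambda_R}_t$. So by \eqref{sums} the vertices $v\neq0$ contribute at most
\[
\frac na\sum_{m=2}^{2R+1}m^dJ(m)=O(nux/a)=o(1).
\]
Hence $\partial(n\rho)/\partial a=1+o(1)$, uniformly in $a$ and $t\le t_1$.

\medskip\noindent\emph{Step 2: the centre.}
Let $H_0(a)=\min_{t\le3t_c}(\E S(t)-t)$. We have $n\rho(a,t)\ge\E S(t)$ for all $t$. By \eqref{S} and \eqref{rho}, the minima defining $H(a)$ and $H_0(a)$ both equal $a-a_c+o(t_c)$ and are attained at points $t\sim t_c$. Therefore $\hat a_c\sim a_c$, and Step 1 gives
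\begin{equation}\label{H}
H(a)=(1+o(1))(a-\hat a_c).
\end{equation}
For $a\sim a_c$ and $t\sim t_c$ we have $\E S(t)\sim t_c$ and $\P\{M_0(t)=r-1\}\sim1/(np)$. So by \eqref{rho}
\[
H(a_c^*)=H_0(a_c^*)+(2d+o(1))\,t_c/(np).
\]

Replace the $t$ Bernoulli summands in $\pi(t)$ by Poisson ones, one at a time. Each replacement changes the probability by $O(\sum_{i=2}^rp^i(pt)^{r-i})=O(p^rt^{r-2})$. Hence $n|\pi(t)-\tilde\pi(t)|=O(1)$ for $t\le3t_c$. The function $a_c^*+(n-a_c^*)\tilde\pi(t)-t$ has a bounded derivative on $[0,3t_c]$, and its minimum there is $0$ by the definition of $a_c^*$. Thus $H_0(a_c^*)=O(1)$, and \eqref{H} yields \eqref{shift}.

\medskip\noindent\emph{Step 3: the fluctuations.}
For $1\le m\le R$ and $t\le t_1$ let
\[
Y_v^m(t)=\one\bigl\{v\in\cl{v+\Lambda_m}_t\setminus\cl{v+\Lambda_{m-1}}_t\bigr\}.
\]
By Proposition \ref{Pdown}, w.h.p.
\[
A(t)=S(t)+\sum_{m=1}^R\sum_{v\in V}Y_v^m(t)\qquad\text{for all }t\le t_1.
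\]
The right side has mean $n\rho(a,t)$.

Each $Y^m_v$ is the indicator of an interval of times. If this interval is non-empty, then at time $t_1$ the vertex $v$ lies in a droplet with diameter in $[m+1,2m+1]$. This has probability at most $\alpha_m=\sum_{i=m+1}^{2m+1}J(i)$.

A greedy colouring splits $V$ into at most $(4m+1)^d$ classes, in each of which the cubes $v+\Lambda_m$ are disjoint. Apply Lemma \ref{Lmax} to each class. By \eqref{sums}, the expected maximal deviation of the double sum from its mean is at most
\[
C\sum_{m=1}^R(4m+1)^d\sqrt{n\alpha_m}=O(\sqrt{nux})=o(\sqrt{t_c}).
\]
Consequently, uniformly in $t\le t_1$,
\begin{equation}\label{A}
A(t)-t=n\rho(a,t)-t+\bar S(t)+o_P(\sqrt{t_c}).
\end{equation}

By \eqref{S}, \eqref{rho} and \eqref{A} there is a sequence $\eps_n\to0$ such that w.h.p.\ both $A(t)-t$ and $n\rho(a,t)-t$ attain their minima over $t\le t_1$ in the range $|t-t_c|\le\eps_nt_c$. The mean increase of $S$ over this range is $o(t_c)$. Lemma \ref{Lmax}, applied to the increments of $S$, shows that $\bar S$ varies there by $o_P(\sqrt{t_c})$. Hence
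\[
\min_{t\le t_1}(A(t)-t)=H(a)+\bar S(\lfloor t_c\rfloor)+o_P(\sqrt{t_c}).
\]
Take $a=\hat a_c+y\sqrt{a_c}$ with $y$ fixed. The binomial variable $S(\lfloor t_c\rfloor)$ has variance $(1+o(1))t_c$ and is asymptotically normal. By \eqref{H} and Lemma \ref{Lexp},
\begin{equation}\label{Bern}
\P\{A^*>t_1\}=\P\{T>t_1\}+o(1)\to\Phi\bigl(y\sqrt{1-1/r}\bigr).
\end{equation}

\noindent\emph{Step 4: a fixed number of initial vertices.}
Let $P_n(y)$ be the probability that $A^*>t_1$ when $A_0=\lfloor\hat a_c+y\sqrt{a_c}\rfloor$, truncated to $[0,n]$. This is a non-decreasing function of $y$. In the Bernoulli model $|\cA_0|=a+Z_n\sqrt{a_c}$, where $Z_n$ converges in law to a standard normal variable $Z$. Given its size, $\cA_0$ is uniform. So the left side of \eqref{Bern} equals $\E P_n(y+Z_n)$.

By Helly's theorem, every subsequence has a further subsequence along which $P_n$ converges to a non-decreasing right-continuous function $P$ at its continuity points. Then
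\[
\E P(y+Z)=\Phi\bigl(y\sqrt{1-1/r}\bigr)\qquad\text{for all }y.
\]
Thus $P$ is a distribution function whose convolution with $N(0,1)$ is $N(0,r/(r-1))$. Characteristic functions show that $P(y)=\Phi(\sqrt{r-1}\,y)$. So $P_n(y)\to\Phi(\sqrt{r-1}\,y)$, and the convergence is uniform by monotonicity. Together with Lemma \ref{Ldich} this proves the theorem.\hfill$\Box$

\subsection{Proof of Theorem \ref{T1}}

We pass to subsequences whenever convenient.

\subsubsection{Subcritical case}

If $A_0$ is bounded, then $t_*\sim A_0$, and some further vertex is activated with probability $O(np^r+p+1/n)=o(1)$. So assume that $A_0\to\infty$.

By concavity $\psi((1-\delta)t^\circ)\ge(1-\delta)a^\circ$, whence $A_0\le t_*\le(1-\delta)t^\circ$. Fix $\eps\in(0,\delta/2)$ and put $t_1=\lfloor(1+\eps)t_*\rfloor\le(1-\delta/2)t^\circ$. On $[0,t_1]$ we have $\psi'\ge\delta/2$. By \eqref{S}, w.h.p.\ $S(t)>t$ for all $t\le(1-\eps)t_*$. Lemma \ref{Lexp} gives $A^*\ge(1-\eps)t_*$ w.h.p.

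For the upper bound we may use the Bernoulli model with $a=A_0+A_0^{2/3}$, which w.h.p.\ has at least $A_0$ initial vertices. Proposition \ref{Pdown} applies at time $t_1$. So w.h.p.\ every vertex of $\cA(t_1)$ with fewer than $r$ marks lies in a droplet with diameter in $[2,R]$. By \eqref{sums}, the expected number of vertices in such droplets is $O(nux)=o(t_1)$, since $nu=\E S(t_1)=O(t_1)$. Hence
\[
A(t_1)-t_1=\psi(t_*)-\psi(t_1)+o_P(t_*)\le-\eps\delta t_*/2+o_P(t_*).
\]
Thus $A^*\le T\le t_1$ w.h.p., which proves (i).

\subsubsection{Supercritical case}

Suppose first that $t^\circ=t_c$. Then $a^\circ=a_c$, and the random edges alone give $A^*=n-O_P(b_c)$. If $r\le d$, put $t_1=\lceil2x_c/p\rceil=o(n)$. Then w.h.p.\ $T\ge A^*>t_1$.

Suppose next that $t^\circ=x_c/p$, so that $r\le d$. By monotonicity we may take $A_0=\lceil(1+\delta)a^\circ\rceil$. Put $t_1=\lfloor(1+\delta/4)t^\circ\rfloor$. For $t\le t_1$ we have $\psi(t)\le a^\circ+\delta t^\circ/4\le(1+\delta/2)a^\circ$. By \eqref{S}, again $T>t_1$ w.h.p.

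In both cases, for $r\le d$, we have $pt_1\to0$ and $pt_1\ge(1+\delta/5)x_c$. Apply Proposition \ref{Pup} to the marks $\sum_{i\le t_1}\xi_{iv}\le M_v(t_1)$. It gives $\cA(t_1)=V$ w.h.p., and so $\cA^*=V$ w.h.p.\ by Lemma \ref{Lexp}. This proves (ii).

\subsubsection{Complete percolation for $r>d$}

Here a \emph{long} edge is an edge which is not local, and a \emph{unit cube} is one of the $\binom dhn$ axis-parallel copies of $\{0,1\}^h$ in the torus. A non-empty set is \emph{blocking} if each of its vertices has at most $r-1$ neighbours outside it. If $A^*<n$, then $V\setminus\cA^*$ is blocking. Conversely, a blocking set which avoids $\cA_0$ stays inactive. A \emph{trap} is a unit cube each of whose vertices has at most $s$ long edges. Traps are blocking, since $2d-h+s=r-1$.

Assume first that $\mu\to\mu_0\in(0,\infty)$. Then $z=\P\{\Po(np)\le s\}$ is of order $n^{-1/2^h}$, and $np\sim2^{-h}\log n$. For fixed $i$, any $i$ given vertices all have at most $s$ long edges with probability $(1+o(1))z^i$. A union of distinct overlapping unit cubes has more than $2^h$ vertices, and $nz^{2^h+1}\to0$. So the factorial moments of the number of traps converge to those of $\Po(\mu_0)$. As $A_0=o(n)$, w.h.p.\ no trap meets $\cA_0$. Hence a trap avoiding $\cA_0$ exists with probability tending to $1-e^{-\mu_0}$.

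Put $n_1=n^{1-2^{-h-1}}$. Since $b_c\ll n_1$, w.h.p.\ $n-A^*\le n_1$. It remains to show that w.h.p.\ every blocking set $U$ with $|U|\le n_1$ is a union of traps.

The local edges within $U$ form a graph of minimum degree at least $h$. A finite non-empty subset of $\Z^d$ with this property has at least $2^h$ vertices, with equality only for a unit cube. Indeed, for $h\ge1$ apply induction to its two extreme layers in a non-constant coordinate. In the case of equality there are no other layers, and each vertex has a neighbour in the opposite layer. Thus each local component of $U$ is a unit cube or has more than $2^h$ vertices.

The numbers of long edges leaving $U$ at its different vertices are independent, each of the form $\Bin(n-O(n_1),p)$, and $pn_1\to0$. So the probability that $U$ is blocking is at most a product of weights of its components. A unit cube has weight $(1+o(1))z^{2^h}$, and any other component of size $i$ has weight $(z\log^rn)^i$. The total weight of all unit cubes is $\mu_0+o(1)$. That of all other possible components is at most
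\[
n\sum_{i>2^h}(2de\,z\log^rn)^i=o(1).
\]
Therefore the expected number of blocking sets of size at most $n_1$ with a component of the second kind is at most $o(1)\,e^{\mu_0+o(1)}$. The expected number of those which consist of unit cubes and contain a long edge is at most
\[
\sum_{i\ge1}\frac{(\mu_0+o(1))^i}{i!}(2^hi)^2p=o(1).
\]
All remaining blocking sets of size at most $n_1$ are unions of traps. This proves (iii) when $0<\mu_0<\infty$.

Finally, $\mu$ is continuous and decreasing in $p$. The existence of a trap avoiding $\cA_0$, and the existence of a blocking set of size at most $n_1$, are both decreasing events in the edges. Also $b_c\ll n_1$ whenever $\mu=O(1)$. The cases $\mu\to\infty$ and $\mu\to0$ thus follow by comparison with arbitrarily large and arbitrarily small $\mu_0$.\hfill$\Box$

\end{document}
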